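# Nonabelian Kirwan surjectivity for Riemannian foliations and the cohomology of K-contact quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kirwan surjectivity in equivariant basic cohomology is known for abelian actions at regular values of the moment map. We prove it for nonabelian transverse Lie algebra actions on transversely symplectic Riemannian foliations. The result holds at every level, regular or singular, and more generally over invariant convex sets. We also determine the kernel. For K-contact manifolds we deduce the kernel and cokernel of the ordinary Kirwan map, which Lerman asked for. Its image is exactly half of the cohomology of the contact quotient.

## 1. Introduction

### Known results

Kirwan [Ki] proved that $H_G(M)\to H_G(\mu^{-1}(0))$ is onto for a Hamiltonian action of a compact group on a compact symplectic manifold. Tolman and Weitsman [TW] described the kernel for tori. Lerman [Le] showed that surjectivity fails on contact manifolds and asked for the kernel and cokernel.

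Casselmann [Ca] recovered surjectivity on compact K-contact manifolds by using the equivariant *basic* cohomology of the Reeb foliation. Her theorem assumes that $G$ is a torus and that $0$ is a regular value. She computed the kernel for $G=S^1$.

The strongest later result that I know is due to Lin and Wang [LW]. They prove basic Kirwan surjectivity for isometric Hamiltonian transverse actions of an **abelian** Lie algebra on a transversely symplectic Riemannian foliation, at a **regular** value. They also prove Kirwan injectivity; see also [LY]. Both surjectivity proofs reduce by one generator of the Lie algebra at a time, which requires commutativity.

### Setting

Cohomology has real coefficients. Throughout, we assume the following.

* $(M,\mathcal F)$ is a Riemannian foliation, and $\omega$ is a closed 2-form with kernel $T\mathcal F$.
* $\mathfrak g$ is a finite-dimensional Lie algebra with an invariant inner product, by which we identify $\mathfrak g^*=\mathfrak g$.
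* $X\mapsto X_M$ is a homomorphism from $\mathfrak g$ to the Lie algebra of transverse Killing fields.
* $\mu:M\to\mathfrak g$ is a proper moment map. With $\mu^X=\langle\mu,X\rangle$, this means that $\mu$ is proper and
$$d\mu^X=\iota_{X_M}\omega,\qquad d\mu(X_M)=[\mu,X].\tag{1}$$

No group is assumed to act on $M$.

Let $\mathfrak k\subset\mathfrak g$ be a subalgebra. Call a submanifold $U$ *invariant* if it is a union of leaves and is preserved by the flows of representatives of the fields $X_M$, $X\in\mathfrak k$. We write $H_{\mathfrak k}(U)$ for its equivariant basic cohomology, that is, the cohomology of the Cartan complex
$$\Omega_{\mathfrak k}(U)=(S\mathfrak k^*\otimes\Omega(U,\mathcal F))^{\mathfrak k}.$$
For a compact $\mathfrak k$-invariant set $D\subset\mathfrak g$ with open $\varepsilon$-neighbourhood $D_\varepsilon$, put
$$H_{\mathfrak k}(\mu^{-1}D)=\varinjlim_{\varepsilon\to0}H_{\mathfrak k}(\mu^{-1}D_\varepsilon).\tag{2}$$
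This is the usual Čech convention for a possibly singular closed set. If $\mu^{-1}D$ is a submanifold, it agrees with the previous definition by §2(a),(c). If the leaves are points and the action comes from a compact connected group, it is the Čech–Borel cohomology of $\mu^{-1}D$.

### New results

**Theorem A.** *Let $\lambda\in\mathfrak g$ have centralizer $\mathfrak g_\lambda$. Let $B\subset\mathfrak g$ be a nonempty compact convex $\mathrm{Ad}$-invariant set. Then restriction*
$$H_{\mathfrak g_\lambda}(M)\longrightarrow H_{\mathfrak g_\lambda}(\mu^{-1}(\lambda+B))$$
*is surjective. In particular, $H_{\mathfrak g}(M)\to H_{\mathfrak g}(\mu^{-1}(0))$ is surjective, whether or not $0$ is a regular value.*

If $M$ is compact and $0$ is an attained regular value, an invariant inner product exists automatically (§6). So on compact manifolds the theorem of Lin and Wang holds for **every** finite-dimensional Lie algebra. Likewise, Casselmann's theorem holds for **every** compact Lie group, without the regularity assumption (§8).

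To describe the kernel, fix a maximal abelian subalgebra $\mathfrak t\subset\mathfrak g$. Let $\Delta\in S\mathfrak t^*$ be the product of the positive roots. Let $M^{\mathfrak t}$ be the common zero set of the transverse fields $X_M$, $X\in\mathfrak t$. For $\xi\in\mathfrak t$, put $\sigma(\xi)=\max_{b\in B}\langle b,\xi\rangle$ and
$$K_\xi=\{\theta\in H_{\mathfrak t}(M):\ \theta|_F=0\text{ for every component $F$ of $M^{\mathfrak t}$ with }\mu^\xi(F)\le\sigma(\xi)\}.$$

**Theorem B.** *If $M$ is compact, the kernel of $H_{\mathfrak g}(M)\to H_{\mathfrak g}(\mu^{-1}B)$ is*
$$\Big\{\eta:\ \Delta\cdot\eta_{\mathfrak t}\in\sum_{\xi\in\mathfrak t}K_\xi\Big\},$$
*where $\eta_{\mathfrak t}$ is the image of $\eta$ in $H_{\mathfrak t}(M)$.*

The last theorem answers Lerman's question for regular reductions of K-contact manifolds. With a group as subscript, $H_G(M)$ denotes ordinary equivariant cohomology and $H_G(M,\mathcal F)$ denotes the basic version.

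**Theorem C.** *Let a compact connected group $G\neq1$ act on a compact K-contact manifold $(M,\alpha)$, preserving $\alpha$. Suppose that $0$ is an attained regular value of the contact moment map $\mu$. Let $(M_0,\alpha_0)$ be the contact orbifold $\mu^{-1}(0)/G$, of dimension $2m+1$, with Reeb foliation $\mathcal F_0$. Let $\kappa:H_G(M)\to H(M_0)$ be the ordinary Kirwan map.*

1. *The map $H_G(M,\mathcal F)\to H_G(M)$ is onto. The kernel of $\kappa$ is the image of the ideal of Theorem B for $B=\{0\}$.*
2. *The image of $\kappa$ is the image of $H(M_0,\mathcal F_0)\to H(M_0)$. The cokernel in degree $k$ is isomorphic to the kernel of $[d\alpha_0]:H^{k-1}(M_0,\mathcal F_0)\to H^{k+1}(M_0,\mathcal F_0)$.*
3. *The image of $\kappa$ has dimension $\frac12\dim H(M_0)$ and is its own annihilator under the Poincaré pairing. In particular, $\kappa$ is never surjective.*
4. *If $\alpha$ is the contact form of a $G$-invariant Sasakian structure, then $\kappa$ is surjective in degrees $\le m$ and zero in degrees $>m$.*

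### Method

Casselmann names two obstacles to using Kirwan's proof: minimal degeneracy of $|\mu|^2$ was not known, and the Borel construction is not available. We avoid the first by showing that a generic translate of a strongly convex invariant function of $\mu$ is Morse–Bott (§4). This function is only $\mathfrak t$-invariant. We return to $\mathfrak g$ by integrating the semisimple part of the action on basic forms instead of on $M$ (§5).

The Morse-theoretic strategy and the use of convex functions go back to [AB, Ki]. The translation is a form of the classical shifting trick; compare also the approach to surjectivity in [BTW].

## 2. Standard tools

Write $Q=TM/T\mathcal F$. Local computations take place on a local leaf space. This is a Riemannian manifold with tangent spaces $Q_x$, on which $\omega$ is symplectic and the $X_M$ are Killing fields.

If $X_M(x)=0$, let $A_X\in\mathrm{End}(Q_x)$ be the derivative of $X_M$ at $x$. It is skew-symmetric, and $X_M$ is linear in exponential coordinates at $x$. Hence the zero set $M^X$ is a submanifold with transverse tangent space $\ker A_X$. Since $X_M$ also preserves $\omega$, the splitting
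$$Q_x=\ker A_X\oplus\operatorname{im}A_X\tag{3}$$
is orthogonal both for the metric and for $\omega$. In particular $\ker A_X$ is symplectic.

**(a) Homotopy.** Maps that are smoothly homotopic through foliate equivariant maps induce the same map in equivariant basic cohomology, by the usual homotopy operator. This applies to the flow of a representative of an invariant transverse field.

**(b) Mayer–Vietoris.** The Mayer–Vietoris sequence holds for $\{f_1>0\}$ and $\{f_2>0\}$ whenever $f_1,f_2$ are invariant basic functions. Indeed, pull back by $(f_1,f_2)$ a partition of unity on the union of the two open half-planes in $\mathbb R^2$.

**(c) Tubes.** For a compact invariant submanifold, the normal exponential map of a bundle-like metric is a foliate equivariant diffeomorphism from any sufficiently small open disc bundle onto a neighbourhood. See [LS1, Prop. 3.3.4].

**(d) Thom isomorphism** [LS2, §4]. Let $E\to C$ be an oriented equivariant Riemannian foliated vector bundle of rank $r$ with an invariant basic metric connection $\nabla$. Then fibre integration is an isomorphism from the equivariant basic cohomology of $E$ with vertically compact supports to that of $C$. The Thom class restricts on $C$ to the Euler class $e(E)$. For even $r$, this class is represented, up to normalization, by the Pfaffian of the equivariant curvature. The part of that curvature which is linear in $X$ is $\pm(\mathcal L_X-\nabla_X)$.

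If $C$ is compact, compactly supported forms are the kernel of the surjection $\Omega_{\mathfrak t}(E)\to\varinjlim_R\Omega_{\mathfrak t}(\{|v|>R\})$. So (a) and (d) give the Gysin sequence of the sphere bundle:
$$\cdots\to H^{k-r}_{\mathfrak t}(C)\xrightarrow{\,e(E)\,}H^k_{\mathfrak t}(C)\to H^k_{\mathfrak t}(SE)\to H^{k-r+1}_{\mathfrak t}(C)\to\cdots.\tag{4}$$

## 3. Abelian Morse–Bott theory

Let $h:M\to\mathbb R$ be a basic $\mathfrak t$-invariant Morse–Bott function that is proper and bounded below. Along its critical set, let $E^\pm\subset Q$ be the positive and negative spectral subbundles of the Hessian.

Call $h$ *admissible* if for each critical component $C$ there is a $\beta\in\mathfrak t$ such that $\beta_M|_C=0$ and $A_\beta$ is injective on $E^-$. Note that $A_\beta$ commutes with the Hessian and so preserves $E^-$. Put $M_c=\{h<c\}$.

The next proposition is a variant of the Morse theory in [LW]. We prove the form that we need.

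**Proposition 1.** *Let $h$ be admissible.*

1. *Let $C$ be the critical set at a critical level $c$, and let $\delta>0$ be sufficiently small. Then $H_{\mathfrak t}(M_{c+\delta})\to H_{\mathfrak t}(M_{c-\delta})$ is onto. Restriction to $C$ maps its kernel isomorphically onto $e(E^-)H_{\mathfrak t}(C)$.*
2. *For a regular value $c$, the map $H_{\mathfrak t}(M)\to H_{\mathfrak t}(M_c)$ is onto.*
3. *For a regular value $c$, the map $H_{\mathfrak t}(M_c)\to H_{\mathfrak t}(M_c\cap\operatorname{Crit}h)$ is injective.*

*Proof.* **The Euler class.** This step is the Atiyah–Bott argument. Work on one component of $C$. The invertible skew operator $A_\beta$ orients $E^-$, which has even rank $2k$. Projecting the transverse Levi-Civita connection gives an invariant basic metric connection on $E^-$.

If $k=0$, then $e(E^-)=1$. Otherwise write $\mathfrak t=\mathbb R\beta\oplus\mathfrak t'$, and let $u$ be the coordinate dual to $\beta$. Since $\beta_M|_C=0$, we have $H_{\mathfrak t}(C)=H_{\mathfrak t'}(C)[u]$. The Euler form has degree $k$ in $u$, and its leading coefficient is a nonzero multiple of $\operatorname{Pf}(A_\beta|_{E^-})$. This is a closed nowhere vanishing function, hence a nonzero constant.

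Thus $e(E^-)$ is not a zero divisor. By (4),
$$H_{\mathfrak t}(C)\to H_{\mathfrak t}(SE^-)\ \text{ is onto, with kernel }e(E^-)H_{\mathfrak t}(C).\tag{5}$$

**Normal form.** We use Palais's proof of the Morse lemma. In a tube around $C$, write
$$h(v)=c+\langle S(v)v,v\rangle,\qquad S(v)=\int_0^1(1-t)D^2h(tv)\,dt,$$
where $D^2$ is the fibrewise second derivative. For small $v$, define $L(v)=(S(0)^{-1}S(v))^{1/2}$ by the binomial series. Then $L(v)^*S(0)L(v)=S(v)$.

The map $v\mapsto|S(0)|^{1/2}L(v)v$ is a diffeomorphism near the zero section. It is foliate and equivariant, because it is built canonically from invariant data. In the new coordinates $(x,y)\in E^-\oplus E^+$,
$$h=c-|x|^2+|y|^2.$$
Take $\delta$ so small that these coordinates cover $\{|x|^2,|y|^2<5\delta\}$ and $c$ is the only critical value in $[c-\delta,c+\delta]$.

**Deformation.** Put
$$P=\{|x|^2<3\delta,\ |y|^2<\delta\},\qquad W=M_{c-\delta}\cup P\subset M_{c+\delta}.$$
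Let $\chi$ be a cutoff function of $(|x|^2,|y|^2)$ with values in $[0,1]$, compactly supported in the coordinate tube and equal to $1$ on $\overline P$. The invariant transverse field
$$V=\chi\cdot(x\partial_x-y\partial_y)-(1-\chi)\nabla h$$
satisfies $Vh<0$ off the critical set. Its forward flow exists for all time and preserves sublevel sets. It also preserves $W$, since a trajectory can leave $P$ only through $|x|^2=3\delta$, where $h<c-2\delta$.

On the compact set $\{h\le c+\delta\}\setminus W$, the function $Vh$ is bounded above by a negative constant. So the flow carries $M_{c+\delta}$ into $W$ in a uniform time. By §2(a), $H_{\mathfrak t}(M_{c+\delta})\cong H_{\mathfrak t}(W)$. The same argument with $-\nabla h$ shows that the cohomology of sublevel sets does not change across a closed interval of regular values.

**Conclusion.** The set $P$ retracts onto $C$. The set
$$P\cap M_{c-\delta}=\{|y|^2<\delta,\ \delta+|y|^2<|x|^2<3\delta\}$$
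retracts onto a sphere bundle of $E^-$: shrink $y$ to $0$, then rescale $x$. By (5), the Mayer–Vietoris sequence breaks into short exact sequences, so
$$H_{\mathfrak t}(M_{c+\delta})=H_{\mathfrak t}(M_{c-\delta})\times_{H_{\mathfrak t}(SE^-)}H_{\mathfrak t}(C).$$
Together with (5), this proves part 1. There are finitely many critical values below any level, so induction gives part 3.

For part 2, choose regular values $c=c_0<c_1<\cdots\to\infty$. By part 1, a class on $M_{c_0}$ extends to compatible classes $[\eta_i]$ on the $M_{c_i}$. Successively for $i\ge1$, write $\eta_{i+1}-\eta_i=d_{\mathfrak t}\theta_i$ on $M_{c_i}$, and replace $\eta_{i+1}$ by $\eta_{i+1}-d_{\mathfrak t}(\chi_i(h)\theta_i)$. Here $\chi_i$ equals $1$ on $(-\infty,c_{i-1}]$ and is supported in $(-\infty,c_i)$. Then $\eta_{i+1}=\eta_i$ on $M_{c_{i-1}}$. These forms define a closed form on $M$ extending the given class. ∎

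**Example 2.** Suppose that $M$ is compact and $\xi\in\mathfrak t$. The function $\mu^\xi$ has critical set $M^\xi$ and Hessian $\omega(A_\xi v,w)$. By (3) it is admissible, and $M^\xi$ with its $\mathfrak t$-action again satisfies our standing hypotheses.

## 4. Generic translates are Morse–Bott

Let $\mathfrak t_x=\{X\in\mathfrak t:X_M(x)=0\}$. It acts on $Q_x$ by commuting skew operators. Their eigenvalues have the form $i\,w(X)$ for finitely many *weights* $w\in\mathfrak t_x^*$. The *type* of $x$ is the triple consisting of $\mathfrak t_x$, the projection $\mathrm{pr}_{\mathfrak t_x}\mu(x)$, and the set of weights.

**Lemma 3.** *Only finitely many types occur on a compact set. Hence only countably many occur on $M$.*

*Proof.* Work in a local leaf space at $x$. Choose a complement $\mathfrak m$ of $\mathfrak t_x$ in $\mathfrak t$. For small $Y\in\mathfrak m$ and $v\in(\mathfrak t\cdot x)^\perp\subset Q_x$, apply the time-one flow of $Y_M$ to $\exp_xv$. This gives local coordinates $(Y,v)$. In them, $\mathfrak m$ acts by translations and $X\in\mathfrak t_x$ acts by the linear field $(0,A_Xv)$.

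The stabilizer of $y=(Y,v)$ is therefore $\{X\in\mathfrak t_x:A_Xv=0\}$. This is one of finitely many intersections of kernels of weights. For $X\in\mathfrak t_y$, the field $X_M$ vanishes along the coordinate segment from $x$ to $y$ and has constant derivative there. By (1), $\mu^X$ is constant on this segment. So the type of $y$ is the restriction of the type of $x$ to $\mathfrak t_y$. ∎

**Proposition 4.** *Let $\varphi:\mathfrak g\to\mathbb R$ be smooth and $\mathrm{Ad}$-invariant, with Hessian bounded below by a positive constant. For almost every $a\in\mathfrak t$, the function*
$$h=\varphi(\mu-a)$$
*is admissible. On each critical component, $\mu$ has a constant value $\nu\in\mathfrak t$, and one can take $\beta=\nabla\varphi(\nu-a)$.*

*Proof.* The function $h$ is basic, $\mathfrak t$-invariant, proper and bounded below. By strong convexity, $p=\nabla\varphi$ is a diffeomorphism of $\mathfrak g$. It is equivariant, so $z$ and $p(z)$ have the same centralizer. In particular, $[z,p(z)]=0$ and $p(\mathfrak t)=\mathfrak t$.

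**Step 1: the choice of $a$.** We require that the centralizer of $a$ be $\mathfrak t$. We also require that, for every type $(\mathfrak s,\gamma,\mathcal W)$ that occurs and every nonzero $w\in\mathcal W$,
$$\mathrm{pr}_{\mathfrak s}\,a\notin\gamma-\mathrm{pr}_{\mathfrak s}\,p^{-1}(\ker w).\tag{6}$$
The right side is a smooth image of a hyperplane of $\mathfrak s$, so it has measure zero in $\mathfrak s$. By Lemma 3, almost every $a\in\mathfrak t$ meets these requirements.

**Step 2: critical points.** Put $b=p(\mu-a):M\to\mathfrak g$, and let $\Xi$ be the transverse field $y\mapsto b(y)_M(y)$. By (1),
$$dh=\iota_\Xi\omega,\qquad d\mu(\Xi)=[\mu,b]=[a,b].\tag{7}$$
Let $x$ be a critical point, and put $\beta=b(x)$ and $\nu=\mu(x)$. Then $\Xi(x)=\beta_M(x)=0$, so $[a,\beta]=0$. Hence $\beta\in\mathfrak t_x$ and $\nu=a+p^{-1}(\beta)\in\mathfrak t$.

**Step 3: the Hessian.** Write $A=A_\beta$, $Q^0=\ker A$ and $Q^1=\operatorname{im}A$. At $x$ we have
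$$D\Xi(v)=Av+(db(v))_M(x),\tag{8}$$
$$\operatorname{Hess}h(v,w)=\omega(D\Xi(v),w)=\omega(Av,w)+\varphi''_{\nu-a}(d\mu(v),d\mu(w)).\tag{9}$$
Since $\beta_Mh=0$, the operator $A$ is skew for the Hessian. So $Q^0$ and $Q^1$ are orthogonal for the Hessian as well as for the metric. By (9), the Hessian on $Q^0$ is positive semidefinite, with kernel $Q^0\cap\ker d\mu$.

We claim that it is nondegenerate on $Q^1$. Differentiating $d\mu(\beta_M)=[\mu,\beta]$ at $x$ gives $d\mu(Av)=[d\mu(v),\beta]$. Hence
$$d\mu(Q^1)\subset[\mathfrak g,\beta]\subset\mathfrak t^\perp.\tag{10}$$
Let $v\in Q^1$ lie in the kernel of the Hessian, so that $D\Xi(v)=0$. Differentiating the second identity in (7) gives $[a,db(v)]=0$, so $db(v)\in\mathfrak t$. Since $\mu=a+p^{-1}(b)$ and $p^{-1}$ preserves $\mathfrak t$, we get $d\mu(v)\in\mathfrak t$. By (10), $d\mu(v)=0$. Then $db(v)=0$, and (8) gives $Av=0$. Thus $v=0$, proving the claim.

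We conclude that
$$\ker\operatorname{Hess}h=Q^0\cap\ker d\mu,\qquad E^-\subset Q^1.\tag{11}$$

**Step 4: smoothness of the critical set.** Let $N=\exp_x(Q^0)$ be the zero set of $\beta_M$ near $x$ in the local leaf space. Put $\mathfrak s=\mathfrak t_x$.

Since $a=\nu-p^{-1}(\beta)$, condition (6) shows that no nonzero weight at $x$ vanishes on $\beta$. Hence $\mathfrak s$ acts trivially on $Q^0$, and therefore on $N$. So $\mathrm{pr}_{\mathfrak s}\mu$ is constant on $N$. Also $[\mu,\beta]=d\mu(\beta_M)=0$ on $N$. Thus $\mu$ restricts to a map
$$\mu|_N:N\longrightarrow\nu+(\mathfrak g_\beta\cap\mathfrak s^\perp).$$

This map is a submersion at $x$. To see this, let $X\in\mathfrak g_\beta$ be orthogonal to $d\mu(Q^0)$, so that $\omega(X_M(x),Q^0)=0$. Since $X$ commutes with $\beta$, we have $X_M(x)\in Q^0$. As $Q^0$ is symplectic, $X_M(x)=0$. By (1), $X$ commutes with $\nu$. It also commutes with $p^{-1}(\beta)=\nu-a$, and hence with $a$. So $X\in\mathfrak t$, and therefore $X\in\mathfrak s$, as required.

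It follows that $C'=N\cap\mu^{-1}(\nu)$ is a submanifold near $x$. By (11), its tangent space at $x$ is $\ker\operatorname{Hess}h$. Every point of $C'$ is critical, because $b=\beta$ and $\beta_M=0$ there. The Hessian is nondegenerate normal to $C'$, so by the implicit function theorem there are no other critical points near $x$.

Thus $h$ is Morse–Bott, and $\mu$ and $b$ are locally constant on its critical set. By (11), $A_\beta$ is injective on $E^-$. ∎

## 5. Abelianization without a group action

Let $\lambda\in\mathfrak t$ and $\mathfrak k=\mathfrak g_\lambda$. Put $R=S\mathfrak t^*$ and $I=(S\mathfrak k^*)^{\mathfrak k}$. By Chevalley's theorems, $I$ is the ring of Weyl group invariants in $R$, and $R$ is a free graded $I$-module. A homogeneous element belongs to some basis if its image in the coinvariant algebra is nonzero. This holds for $1$. When $\mathfrak k=\mathfrak g$, it also holds for $\Delta$, which spans the top degree of that algebra.

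For group actions the next result is classical [GS, §6.8]. A related averaging operator for transverse actions was constructed by Lin [Li] using Molino theory. We need only the semisimple part, where there is a direct argument.

**Proposition 5.** *Let $U=\mu^{-1}(O)$ with $O\subset\mathfrak g$ open and $\mathfrak k$-invariant. Then the natural map $R\otimes_IH_{\mathfrak k}(U)\to H_{\mathfrak t}(U)$ is an isomorphism.*

*Proof.* Let $\mathfrak z$ be the centre of $\mathfrak k$, and let $S$ be the compact simply connected group with Lie algebra $[\mathfrak k,\mathfrak k]$.

**Step 1: $S$ acts on basic forms.** Choose foliate representatives $\tilde X$ of $X_M$, linearly in $X$. By (1), their flows move $\mu$ within a $\mathfrak k$-orbit, even when $X$ depends on time. Since $\mu$ is proper, these flows are complete. They preserve $U$.

For a smooth path $\gamma$ in $S$ starting at $1$, let $\phi_t$ be the flow of $\tilde X_t$, where $X_t=\gamma^{-1}\partial_t\gamma$. We claim that the action of $\phi_1^*$ on basic forms depends only on $\gamma(1)$.

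Let $\gamma(s,t)$ be a homotopy with fixed endpoints. Put $Y=\gamma^{-1}\partial_s\gamma$ and $Z=(\partial_s\phi)\circ\phi^{-1}$. The Maurer–Cartan equation and equality of mixed partial derivatives give
$$\partial_tY-\partial_sX+[X,Y]=0,\qquad\partial_tZ-\partial_s\tilde X+[\tilde X,Z]=0.$$
It follows that $\partial_t\big(\phi^*(Z-\tilde Y)\big)$ is tangent to $\mathcal F$. Since $Z-\tilde Y$ vanishes at $t=0$, it is tangent to $\mathcal F$ for all $t$. At $t=1$ we have $Y=0$. So for a basic form $\eta$,
$$\partial_s\phi_{s,1}^*\eta=\phi_{s,1}^*\mathcal L_Z\eta=0.$$
This proves the claim.

Concatenating paths shows that $\rho(\gamma(1))=\phi_1^*$ is a representation of $S$ on $\Omega(U,\mathcal F)$. It is smooth, since $\rho(\exp X)$ is pullback by the time-one flow of $\tilde X$, and its derivative is $\mathcal L_X$. It commutes with $d$ and preserves the closed subcomplex $\mathcal A=\Omega(U,\mathcal F)^{\mathfrak z}$. On $\mathcal A$ we have
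$$\rho(\exp X)-1=dk_X+k_Xd,\qquad k_X=\int_0^1\rho(\exp tX)\,\iota_{X_M}\,dt.\tag{12}$$

**Step 2: averaging.** Let $\Gamma$ be $S$ or its maximal torus with Lie algebra $\mathfrak t\cap[\mathfrak k,\mathfrak k]$. Let $(\pi,V)$ be a finite-dimensional representation of $\Gamma$. On $(V\otimes\mathcal A,d)$ consider the projections
$$\int_\Gamma\pi(g)\otimes\rho(g)\,dg\qquad\text{and}\qquad\int_\Gamma\pi(g)\otimes1\,dg.$$
By (12), they are chain homotopic via $\int_\Gamma\pi(g)\otimes k_{\log g}\,dg$, where $\log$ is a bounded Borel right inverse of $\exp$. Hence inclusion identifies $H((V\otimes\mathcal A)^\Gamma,d)$ with $V^\Gamma\otimes H(\mathcal A)$.

**Step 3: comparison.** By Step 2,
$$H(\Omega_{\mathfrak k}(U),d)=I\otimes H(\mathcal A),\qquad H(\Omega_{\mathfrak t}(U),d)=R\otimes H(\mathcal A),$$
compatibly with restriction of polynomials. Filter both sides of $R\otimes_I\Omega_{\mathfrak k}(U)\to\Omega_{\mathfrak t}(U)$ by total polynomial degree. The filtrations are finite in each degree, and the associated graded differential is $d$. Since $R$ is free over $I$, the map is an isomorphism on $E_1$, hence in cohomology. By freeness again, the left side has cohomology $R\otimes_IH_{\mathfrak k}(U)$. ∎

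## 6. Proof of Theorem A

Choose $\mathfrak t$ containing $\lambda$, and put $D=\lambda+B$.

**Lemma 6.** *For each $\varepsilon>0$ there are $\delta>0$, an admissible function $h=\varphi(\mu-a)$ as in Proposition 4, and a regular value $c$ of $h$, such that*
$$D_\delta\subset\{z:\varphi(z-a)<c\}\subset D_\varepsilon.$$

*Proof.* Put $\delta=\varepsilon/7$. Convolve $\operatorname{dist}(\cdot,B)$ with a nonnegative radial mollifier supported in the $\delta$-ball. The result $\varphi_0$ is smooth, convex and invariant, and differs from $\operatorname{dist}(\cdot,B)$ by at most $\delta$.

Let $\varphi(z)=\varphi_0(z)+\tau|z|^2$, with $\tau>0$ so small that $\tau|z|^2\le\delta$ on $B_{2\delta}$. Choose $a$ as in Proposition 4 with $|a-\lambda|<\delta$. Then $z\in D_\delta$ implies $\varphi(z-a)<4\delta$, and $\varphi(z-a)<5\delta$ implies $z\in D_{7\delta}$. Take any regular value $c\in(4\delta,5\delta)$. ∎

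A class in $H_{\mathfrak t}(\mu^{-1}D)$ is represented on some $\mu^{-1}D_\varepsilon$. Restrict it to the set $M_c$ of Lemma 6, and extend this restriction to $M$ by Proposition 1(2). The extension agrees with the given class on $\mu^{-1}D_\delta$. So $H_{\mathfrak t}(M)\to H_{\mathfrak t}(\mu^{-1}D)$ is onto.

Let $\mathfrak k=\mathfrak g_\lambda$. Tensor products commute with direct limits. So by Proposition 5, this surjection is obtained from $H_{\mathfrak k}(M)\to H_{\mathfrak k}(\mu^{-1}D)$ by applying $R\otimes_I-$. Since $R$ is a nonzero free $I$-module, the latter map has zero cokernel. This proves Theorem A. ∎

**Arbitrary Lie algebras.** Let $M$ be compact. Let $\mathfrak g$ be any finite-dimensional Lie algebra acting transversely and isometrically, with equivariant moment map $\mu:M\to\mathfrak g^*$. If $\mu$ has a regular point, then $\|Y\|=\max_M|\mu^Y|$ is a norm on $\mathfrak g$.

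The flow $\phi_t$ of $\tilde X$ satisfies $\phi_t^*\mu^Y=\mu^{\exp(t\,\mathrm{ad}X)Y}$, so this norm is invariant under inner automorphisms. These therefore have compact closure in $GL(\mathfrak g)$, and averaging gives an invariant inner product. Thus Theorem A applies.

## 7. Proof of Theorem B

### The abelian case

Assume that $\mathfrak g=\mathfrak t$, so that $\Delta=1$. By Lemma 3, there is a $\xi'\in\mathfrak t$ lying in no proper stabilizer $\mathfrak t_x$. Let $N$ be a component of $M^\xi$ for some $\xi\in\mathfrak t$. The critical set of $\mu^{\xi'}|_N$ is $N^{\mathfrak t}$. So Example 2 and Proposition 1(3) give the known injectivity statement
$$H_{\mathfrak t}(N)\hookrightarrow H_{\mathfrak t}(N^{\mathfrak t}).\tag{13}$$

**Each $K_\xi$ lies in the kernel.** Let $\theta\in K_\xi$. Choose $r>\sigma(\xi)$ such that $\mu^\xi$ has no critical value in $(\sigma(\xi),r]$. By (13), $\theta$ vanishes on every component of $M^\xi$ below level $r$. By Proposition 1(3), it vanishes on $\{\mu^\xi<r\}$. This set contains $\mu^{-1}B_\varepsilon$ for small $\varepsilon$.

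**The kernel lies in $\sum K_\xi$.** We adapt the induction of [TW]. Let $\eta$ be in the kernel. By Lemma 6, there are an admissible $h=\varphi(\mu-a)$ and a regular value $c_0$ such that $\varphi(\cdot-a)<c_0$ on $B$ and $\eta|_{M_{c_0}}=0$. Since $h$ has finitely many critical values, it suffices to prove the following.

*Claim.* Let $c>c_0$ be a critical value, and suppose that $\eta|_{M_{c-\delta}}=0$ with $\delta$ small. Then $\eta$ can be changed by an element of $\sum K_\xi$ so that it vanishes on $M_{c+\delta}$.

Let $\nu_1,\dots,\nu_k$ be the distinct values of $\mu$ on the critical set $C$ at level $c$. Put
$$C_i=C\cap\mu^{-1}(\nu_i),\qquad\beta_i=\nabla\varphi(\nu_i-a),\qquad r_i=\langle\nu_i,\beta_i\rangle.$$
Let $N_i$ be the critical set of $\mu^{\beta_i}$ at level $r_i$. Then $C_i=N_i\cap\mu^{-1}(\nu_i)$.

Since $\mathfrak g$ is abelian, (10) gives $d\mu(Q^1)=0$. By (9), the negative bundle of $h$ on $C_i$ is therefore the restriction of the negative bundle of $\mu^{\beta_i}$ on $N_i$. Let $e_i\in H_{\mathfrak t}(N_i)$ be the Euler class of the latter.

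By Proposition 1(1), $\eta|_{C_i}$ is a multiple of $e_i|_{C_i}$. Theorem A applied to $N_i$ shows that $H_{\mathfrak t}(N_i)\to H_{\mathfrak t}(C_i)$ is onto. So $\eta|_{C_i}=(e_i\theta_i)|_{C_i}$ for some $\theta_i\in H_{\mathfrak t}(N_i)$.

Strict convexity gives $\langle z,\beta_i\rangle<r_i$ whenever $\varphi(z-a)\le c$ and $z\ne\nu_i$. By compactness, for small $\delta'>0$ we have $\sigma(\beta_i)<r_i-\delta'$, and the set
$$U_i=\{\mu^{\beta_i}<r_i-\delta'\}$$
contains $M_{c-\delta}$ and every $C_j$ with $j\ne i$.

Proposition 1(1),(2), applied to $\mu^{\beta_i}$, gives $\eta_i\in H_{\mathfrak t}(M)$ with $\eta_i|_{U_i}=0$ and $\eta_i|_{N_i}=e_i\theta_i$. In particular, $\eta_i\in K_{\beta_i}$. The class $\eta-\sum_i\eta_i$ vanishes on $M_{c-\delta}$ and on $C$. By Proposition 1(1), it vanishes on $M_{c+\delta}$. This proves the claim.

### The general case

The role of $\Delta$ here follows the abelianization results of Ellingsrud–Strømme [ES] and Martin [Ma].

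Write $\mu=\mu_{\mathfrak t}+\mu_\perp$ according to $\mathfrak g=\mathfrak t\oplus\mathfrak t^\perp$. Projection to $\mathfrak t$ is averaging over the adjoint maximal torus. So, by convexity, $B'=B\cap\mathfrak t$ equals $\mathrm{pr}_{\mathfrak t}B$, and its support function is $\sigma$. By the abelian case, $\sum K_\xi$ is the kernel of $H_{\mathfrak t}(M)\to H_{\mathfrak t}(\mu_{\mathfrak t}^{-1}B')$.

Suppose that $\eta\in H_{\mathfrak g}(M)$ vanishes on $\mu^{-1}B_\varepsilon$. Cut off a primitive by an invariant function of $\mu$ and subtract its differential. This gives a representative of $\eta_{\mathfrak t}$ that is identically zero on $\mu^{-1}B_{2\delta}$, for some $\delta>0$.

Let $\Theta$ be an equivariant Thom form of the torus representation $\mathfrak t^\perp$, supported in the open $\delta$-ball. Its class, with supports forgotten, is a nonzero multiple of $\Delta$. So $\mu_\perp^*\Theta\wedge\eta_{\mathfrak t}$ represents a nonzero multiple of $\Delta\eta_{\mathfrak t}$. This form vanishes on $\mu_{\mathfrak t}^{-1}(B'_\delta)$, because at each point of that set either $|\mu_\perp|\ge\delta$ or $\mu\in B_{2\delta}$. Hence $\Delta\eta_{\mathfrak t}\in\sum K_\xi$.

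Conversely, suppose that $\Delta\eta_{\mathfrak t}\in\sum K_\xi$. Then it vanishes on some $\mu_{\mathfrak t}^{-1}(B'_\delta)$, and this set contains $U=\mu^{-1}B_\delta$. By Proposition 5, $\Delta\otimes\eta|_U=0$ in $R\otimes_IH_{\mathfrak g}(U)$. Since $\Delta$ belongs to a basis of $R$ over $I$, we get $\eta|_U=0$. ∎

## 8. K-contact manifolds

Let $(M,\alpha)$ be a compact K-contact manifold with Reeb field $\xi_\alpha$ and Reeb foliation $\mathcal F$. Let a compact Lie group $G$ act on $M$, preserving $\alpha$. Averaging the transverse metric over $G$ makes the action transversely isometric. Our standing hypotheses then hold with
$$X_M(x)=\tfrac{d}{dt}\big|_{0}\exp(-tX)x,\qquad\omega=-d\alpha,\qquad\mu^X=\alpha(X_M).$$
The group $H_G(\,\cdot\,,\mathcal F)$ consists of the invariants of the finite group $\pi_0(G)$ in $H_{\mathfrak g}(\cdot)$, and taking these invariants is exact. So Theorem A gives the following extension of the main theorem of [Ca].

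**Corollary 7.** *For every compact Lie group $G$ preserving $\alpha$, the map $H_G(M,\mathcal F)\to H_G(\mu^{-1}(0),\mathcal F)$ is surjective. If the level is singular, the target is understood as in (2).*

### Proof of Theorem C

Put $Z=\mu^{-1}(0)$, and let $Y$ be $M$ or $Z$. The closure $T$ of the Reeb flow is a torus commuting with $G$. So the $T$-invariant part of the ordinary Cartan complex computes $H_G(Y)$.

Contraction with $\xi_\alpha$ maps this complex onto the basic Cartan complex, with right inverse $\alpha\wedge\cdot$. Its kernel is again the basic Cartan complex. We obtain a long exact sequence, compatible with restriction from $M$ to $Z$:
$$\cdots\to H_G^{k-2}(Y,\mathcal F)\xrightarrow{\,s\,}H_G^k(Y,\mathcal F)\to H_G^k(Y)\to H_G^{k-1}(Y,\mathcal F)\xrightarrow{\,s\,}\cdots,\tag{14}$$
where $s=[d\alpha-\mu]$.

On $Z$ the action is locally free. If $\theta$ is a $T$-invariant connection form for it, then $\theta-\theta(\xi_\alpha)\alpha$ is an $\mathcal F$-basic connection form, because $\alpha(X_M)=0$ on $Z$. Cartan's theorem [GS, Ch. 5] therefore gives
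$$H_G(Z)=H(M_0),\qquad H_G(Z,\mathcal F)=H(M_0,\mathcal F_0)=:\mathcal H.$$
Under this identification $s=[d\alpha_0]$. The space $\mathcal H$ vanishes above degree $2m$. It is finite-dimensional, by (14) and induction on the degree.

**The class $s$ is not a zero divisor in $H_G(M,\mathcal F)$.** By Proposition 5 and (13), this ring embeds in
$$\bigoplus_FS\mathfrak t^*\otimes H(F,\mathcal F),$$
where $F$ runs over the components of $M^{\mathfrak t}$. By (1), $\mu|_F$ is a constant element of $\mathfrak t$. It is nonzero: since $\mathfrak t\neq0$, the points of $F$ are critical for $\mu$, whereas $0$ is a regular value.

So the component of $s|_F$ of form degree zero is a nonzero linear polynomial. Looking at the lowest form degree in a product shows that multiplication by $s|_F$ is injective.

**Parts 1 and 2.** By (14), $H_G(M,\mathcal F)\to H_G(M)$ is now onto, with kernel $sH_G(M,\mathcal F)$. The basic Kirwan map $\kappa_{\mathcal F}:H_G(M,\mathcal F)\to\mathcal H$ is onto by Theorem A. Hence $\operatorname{im}\kappa$ is the image of $\mathcal H$ in $H(M_0)$. By (14), this image is isomorphic to $\mathcal H/s\mathcal H$, and the cokernel is as stated.

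A class $\eta\in H_G(M,\mathcal F)$ maps to zero in $H(M_0)$ exactly when $\kappa_{\mathcal F}(\eta)\in s\mathcal H$. By surjectivity of $\kappa_{\mathcal F}$, this means $\eta\in\ker\kappa_{\mathcal F}+sH_G(M,\mathcal F)$. So $\ker\kappa$ is the image of $\ker\kappa_{\mathcal F}$.

**Part 3.** The endomorphism $s$ of the finite-dimensional space $\mathcal H$ has kernel and cokernel of equal dimension. By part 2, $\dim\operatorname{im}\kappa=\dim\operatorname{coker}\kappa$. Products of basic classes are basic, and $\mathcal H^{2m+1}=0$. So the Poincaré pairing vanishes on $\operatorname{im}\kappa$. This pairing is nondegenerate on the compact oriented orbifold $M_0$, which gives the assertion.

**Part 4.** The ring $\mathcal H$ is the basic cohomology of the foliation of $Z$ spanned by $\mathfrak g$ and $\xi_\alpha$. Its local leaf spaces are Kähler reductions of those of $\mathcal F$. So it is transversely Kähler of complex codimension $m$, with Kähler class a nonzero multiple of $s$. On each component its top basic cohomology is nonzero, since (14) gives $\mathcal H^{2m}\cong H^{2m+1}(M_0)$.

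For such a foliation on a compact manifold, El Kacimi-Alaoui's hard Lefschetz theorem [EK, §3.4.7] says that $s^j:\mathcal H^{m-j}\to\mathcal H^{m+j}$ is an isomorphism. Thus $s$ is injective on $\mathcal H^{k-1}$ for $k\le m$, and maps onto $\mathcal H^k$ for $k>m$. Part 2 finishes the proof. ∎

In Lerman's example, $S^1$ acts on $S^3$ with weights $(1,-1)$, and $M_0=S^1$. The image of $\kappa$ is $H^0(S^1)$. Theorem C shows that this loss of exactly half of the cohomology occurs in every regular K-contact reduction by a nontrivial compact connected group.

## 9. The metric hypotheses cannot be dropped

**The foliation must be Riemannian.** On $T^3$ take $\alpha=\cos z\,dx+\sin z\,dy$, with $S^1$ translating $x$. The moment map is $\pm\cos z$. Its zero level is regular and disconnected, so basic surjectivity fails in degree $0$. Hence Corollary 7 is false for general compact contact manifolds.

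**The action must be isometric.** On $S^2$ foliated by points, any smooth function is a moment map for a Hamiltonian action of the Lie algebra $\mathbb R$. Choose one whose zero level is regular and disconnected. Surjectivity again fails in degree $0$.
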